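# On transference for uniform multiplicative approximation

Claude

*Autonomous unpublished manuscript*

**Abstract:** We find all pairs of values taken by the two uniform multiplicative exponents of two real numbers, and so obtain the multiplicative counterpart of Jarník's identity. The same problem is solved for all matrices with at least two rows and two columns and, apart from a thin bounded region, for $n\ge3$ numbers.

**AMS Subject Classification:** 11J13, 11H60

**Keywords:** multiplicative approximation, uniform exponents, transference, best approximations.

## 1. Multiplicative approximation and uniform exponents

For an integer vector $\mathbf x$ put $H(\mathbf x)=\prod_j\max(1,|x_j|)$, and let $\|\cdot\|$ be the distance to the nearest integer. For a real matrix $\Theta$ with $n$ rows and $m$ columns, and for $Q\ge1$, consider
$$\psi(\Theta,Q)=\min_{\mathbf x\in\mathbb Z^m\setminus\{0\},\ H(\mathbf x)\le Q}\ \prod_{i=1}^n\|(\Theta\mathbf x)_i\|,\qquad \psi^*(\Theta,Q)=\psi(\Theta^\top,Q).$$
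The *uniform multiplicative exponents* of $\Theta$ are
$$\hat\lambda=\liminf_{Q\to\infty}\frac{-\log\psi(\Theta,Q)}{\log Q},\qquad \hat\omega=\liminf_{Q\to\infty}\frac{-\log\psi^*(\Theta,Q)}{\log Q}.$$
By Dirichlet's theorem both lie in $[1,\infty]$. In the notation of [G3] one has $\hat\omega_\times(\Theta)=\frac mn\hat\lambda$ and $\hat\omega_\times(\Theta^\top)=\frac nm\hat\omega$.

We call $\Theta$ *non-degenerate* if $\psi$ and $\psi^*$ never vanish. The *joint spectrum* $\mathcal S_{n,m}$ is the set of pairs $(\hat\omega,\hat\lambda)$ for all non-degenerate $\Theta$. The basic case is that of a column $\boldsymbol\alpha=(\alpha,\beta)$ with $1,\alpha,\beta$ linearly independent over $\mathbb Q$. Here $\psi$ is the minimum of the Littlewood product $\|q\alpha\|\,\|q\beta\|$, and $\psi^*$ is the minimum of $\|a\alpha+b\beta\|$.

If products are replaced by sup-norms, the two uniform exponents of a pair determine each other. This is Jarník's identity [J1], which in our normalization reads $\hat\lambda=2-1/\hat\omega$. In higher dimensions it gives way to the inequalities of German [G2], which are stronger than those of Khintchine and Dyson. For one column they are optimal, by Marnat [M2] and Schmidt and Summerer [SS].

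In the multiplicative setting, after the work of Schmidt and Wang [SW] and Bugeaud [B] on ordinary exponents, German [G1, Section 9] proved that
$$\hat\lambda\ge\frac{n\hat\omega+m-1}{(n-1)\hat\omega+m},\qquad \hat\omega\ge\frac{m\hat\lambda+n-1}{(m-1)\hat\lambda+n}.\tag{1}$$
Here and below, values at $\infty$ are understood as limits. Marnat [M1] recorded the open question of finding a multiplicative analogue of Jarník's identity. The survey [G3, Section 5.1] notes that nothing stronger than (1) is known, because the method of [G2] relies on convexity. The spectrum of a single exponent is asked for in [G4, Problem 4.4]. Recent papers on the uniform Littlewood problem [S, Mo] study $\psi$ at the Dirichlet rate $1/Q$.

Below we determine $\mathcal S_{2,1}$, and $\mathcal S_{n,m}$ for all $m,n\ge2$. Constants in $\ll$ and $\asymp$ depend only on the dimensions and on the exponents fixed in each argument.

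## 2. Best approximations for a linear form

Let $\boldsymbol\alpha\in\mathbb R^n$ be a non-degenerate column. There are integers $1=H_1<H_2<\cdots$ and numbers $L_1>L_2>\cdots$ such that $\psi^*(\boldsymbol\alpha,Q)=L_\nu$ for $H_\nu\le Q<H_{\nu+1}$. Choose *best approximation vectors* $\mathbf z_\nu=(c_\nu,\mathbf y_\nu)\in\mathbb Z^{n+1}$ with
$$H(\mathbf y_\nu)=H_\nu,\qquad |c_\nu+\mathbf y_\nu\cdot\boldsymbol\alpha|=L_\nu .$$
They are primitive and pairwise linearly independent. If $u<\hat\omega$, then for large $\nu$
$$L_\nu\le\tfrac16H_{\nu+1}^{-u}.\tag{2}$$

For the rest of this section $n=2$, $\boldsymbol\alpha=(\alpha,\beta)$ and $\mathbf z_\nu=(c_\nu,a_\nu,b_\nu)$. We call an index $i$ a *corner* if $\mathbf z_{i-1},\mathbf z_i,\mathbf z_{i+1}$ are linearly independent. The use of such triples goes back to Jarník [J2]. Chains of successive independent triples are analysed, for the Euclidean norm, in [MM].

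Let $\mathbf p_\nu=(q_\nu,r_\nu,s_\nu)$, $q_\nu\ge0$, be a primitive integer vector orthogonal to $\mathbf z_{\nu-1}$ and $\mathbf z_\nu$. Put
$$\xi_\nu=|q_\nu\alpha-r_\nu|,\qquad\eta_\nu=|q_\nu\beta-s_\nu|.$$

**Lemma 1.** *Let $2<u<\hat\omega$. There are infinitely many corners. For large $\nu$ one has $q_\nu\ge1$ and*
$$\max(\xi_\nu,\eta_\nu)\le H_\nu^{1-u},\qquad \xi_\nu\eta_\nu\le\max\left(H_\nu^{1-2u},\,H_\nu^{2-u}H_{\nu+1}^{-u}\right).\tag{3}$$
*If $i$ is the last corner less than $\nu$, then $\mathbf p_\nu$ is orthogonal to $\mathbf z_i,\dots,\mathbf z_\nu$, and*
$$H_{i+1}\ge H_i^{u-1},\qquad q_\nu\le2H_iH_{i+1}\le2H_{i+1}^{u/(u-1)}.\tag{4}$$

*Proof.* The cross product $\mathbf z_{\nu-1}\times\mathbf z_\nu$ is a non-zero integer multiple of $\mathbf p_\nu$. Hence
$$q_\nu\le2H_{\nu-1}H_\nu,\qquad \xi_\nu\le|b_\nu|L_{\nu-1}+|b_{\nu-1}|L_\nu,\qquad \eta_\nu\le|a_\nu|L_{\nu-1}+|a_{\nu-1}|L_\nu .$$
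So $\max(\xi_\nu,\eta_\nu)\le2H_\nu L_{\nu-1}$ and $\xi_\nu\eta_\nu\le2H_\nu L_{\nu-1}^2+2H_\nu^2L_{\nu-1}L_\nu$. Now (2) gives (3). In particular $\xi_\nu,\eta_\nu\to0$, and so $q_\nu\ne0$ for large $\nu$.

If $\nu$ is large and is not a corner, then $\mathbf p_{\nu+1}=\mathbf p_\nu$. Since $0<\xi_\nu\to0$, there are infinitely many corners. Moreover $\mathbf p_\nu=\dots=\mathbf p_{i+1}$. Finally,
$$1\le|\det(\mathbf z_{i-1},\mathbf z_i,\mathbf z_{i+1})|\le6L_{i-1}H_iH_{i+1}\le H_i^{1-u}H_{i+1},$$
and (4) follows. $\square$

## 3. Parameters

Put
$$u_1=\frac{5+\sqrt{17}}4=2.280\ldots,\qquad u_2=\frac{3+\sqrt5}2=2.618\ldots,$$
$$F_1(u)=\frac{2u}{u+1},\qquad F_2(u)=\frac{u(2u-1)}{3u-1},\qquad F_3(u)=2-\frac1u.$$
Let $F$ be equal to $F_1$ on $[1,u_1]$, to $F_2$ on $[u_1,u_2]$, and to $F_3$ on $[u_2,\infty]$. For $n\ge2$ put
$$G_n(u)=\min\big(nu-n+1,\ (n-1)u-n+3\big).$$
The minimum is attained by the first term exactly when $u\le2$.

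**Lemma 2.** *The function $F$ is an increasing homeomorphism of $[1,\infty]$ onto $[1,2]$. Moreover,*
$$F=\max(F_1,F_2)\le F_3\qquad\text{for }1\le u\le u_2,\tag{5}$$
$$F=\min(F_2,F_3)\le u-\frac2u\le(u-1)^2\qquad\text{for }u_1\le u<\infty.\tag{6}$$

*Proof.* Each $F_j$ increases on $[1,\infty)$. The differences $F_2-F_1$, $F_2-F_3$, $F_3-F_1$ have the signs of $2u^2-5u+1$, $u^2-3u+1$, $u-1$ respectively. It remains to note that
$$u-\frac2u-F_2(u)=\frac{u^3-6u+2}{u(3u-1)},\qquad (u-1)^2-u+\frac2u=\frac{(u-2)(u^2-u-1)}u$$
are positive for $u\ge2.28$. $\square$

We denote the Fibonacci numbers by $f_s$ and put $\gamma=(\sqrt5-1)/2$. From the theory of continued fractions, for integers $q\ge1$,
$$\Big|\gamma-\frac{f_{s-1}}{f_s}\Big|\asymp\frac1{f_s^2},\qquad\|q\gamma\|\gg\frac1q,\qquad\Big\|\frac{qf_{s-1}}{f_s}\Big\|\gg\frac1q\ \text{ if }f_s\nmid q.\tag{7}$$

## 4. Results

**Theorem 1.** *Let $1,\alpha,\beta$ be linearly independent over $\mathbb Q$. Then the exponents $u=\hat\omega$ and $\lambda=\hat\lambda$ of $(\alpha,\beta)$ satisfy*
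$$F(u)\le\lambda\le\min(2u-1,\ u+1)\tag{8}$$
*and*
$$\lambda\le2+\frac1{u-1}\qquad\text{or}\qquad\lambda\ge u.\tag{9}$$

There are no further restrictions.

**Theorem 2.** *Every pair $(u,\lambda)\in[1,\infty]^2$ satisfying (8) and (9) belongs to $\mathcal S_{2,1}$.*

**Remark 1.** For two numbers, (1) says that $F_1(u)\le\lambda\le2u-1$. So for finite $u$ the first of these bounds is optimal exactly when $u\le u_1$, and the second exactly when $u\le2$. Jarník's curve $\lambda=2-1/u$ is the lower boundary of the spectrum for $u\ge u_2$.

**Remark 2.** Condition (9) is void for $u\le u_2$. For $u>u_2$ it splits the possible values of $\hat\lambda$ into two disjoint intervals. In particular, if $\hat\omega=\infty$, then $\hat\lambda$ is either $2$ or $\infty$.

For matrices, in contrast with the case of the sup-norm, the inequalities (1) cannot be improved at any point.

**Theorem 3.** *Let $m,n\ge2$. Then $\mathcal S_{n,m}$ is the set of all pairs in $[1,\infty]^2$ satisfying (1).*

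Up to transposition, the remaining case with $m+n\ge3$ is that of $n\ge3$ numbers.

**Theorem 4.** *Let $n\ge3$. Every pair $(u,\lambda)\in[1,\infty]^2$ with*
$$\frac{n-1/u}{n-1}\le\lambda\le G_n(u)\tag{10}$$
*belongs to $\mathcal S_{n,1}$. Conversely, every $(u,\lambda)\in\mathcal S_{n,1}$ satisfies the right inequality in (10), and it satisfies the left one if $u>n+2$.*

**Remark 3.** For $n\ge3$ the description of $\mathcal S_{n,1}$ is not complete. We leave undecided the region
$$1<u\le n+2,\qquad\frac{nu}{(n-1)u+1}\le\lambda<\frac{n-1/u}{n-1},$$
whose width in $\lambda$ is less than $\frac1{4(n-1)^2}$.

**Remark 4.** All these spectra contain the diagonal. So for $m+n\ge3$ the exponent $\hat\omega_\times$ takes every value in $[m/n,\infty]$, which answers the uniform part of [G4, Problem 4.4].

Theorem 1 is proved in Sections 5 and 6. Section 7 reduces the existence statements to the construction of certain rational matrices. These are given in Sections 8–10, and the proof of Theorem 4 is completed in Section 11.

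## 5. Transference lemmas

In this section $\boldsymbol\alpha\in\mathbb R^n$ is a column and $n\ge2$. Lemma 3 is a form of the transference theorem of [G1]. We include its short proof.

**Lemma 3.** *Let $1\le q\le Q$, let $I$ be a set of $k\ge1$ indices, and put $\Pi=\prod_{i\in I}\|q\alpha_i\|$. Then $\psi^*(\boldsymbol\alpha,Q)\ll\Pi^{1/k}Q^{1/k-1}$.*

*Proof.* If $\Pi=0$, then $\psi^*(\boldsymbol\alpha,Q)=0$. Otherwise choose $T\ge\min_{i\in I}\|q\alpha_i\|$ with $\prod_{i\in I}\max(1,T/\|q\alpha_i\|)=Q$. Then $T^k\le Q\Pi$.

There are more than $Q$ integer vectors $\mathbf y$ supported on $I$ with $0\le y_i\le T/\|q\alpha_i\|$. Modulo $1$, the numbers $\mathbf y\cdot\boldsymbol\alpha$ lie in $q$ arcs of length $2kT/q$. Cut each arc into $\lfloor Q/q\rfloor$ equal parts. Two of the numbers fall into the same part. The difference of the two vectors has $H\le Q$, so $\psi^*(\boldsymbol\alpha,Q)\le4kT/Q$. $\square$

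**Lemma 4.** *For non-degenerate $\boldsymbol\alpha$ one has $\hat\lambda\le G_n(\hat\omega)$.*

*Proof.* The bound $\hat\lambda\le n\hat\omega-n+1$ is contained in (1). To prove the other one, let $w>\hat\omega$ and take an arbitrarily large $Q$ with $\psi^*(\boldsymbol\alpha,Q)>Q^{-w}$. Let $q\le Q$ realize $\psi(\boldsymbol\alpha,Q)$, and let $q'>Q$ be the least integer with $\psi(\boldsymbol\alpha,q')<\psi(\boldsymbol\alpha,Q)$.

For some $j$ we have $\|q'\alpha_j\|<\|q\alpha_j\|$. If $p,p'$ are the corresponding nearest integers, then the integer $q'(q\alpha_j-p)-q(q'\alpha_j-p')$ is non-zero. Hence $\|q\alpha_j\|\ge1/(2q')$. Lemma 3 for the other $n-1$ indices gives $\prod_{i\ne j}\|q\alpha_i\|\gg Q^{n-2-(n-1)w}$. This exponent is negative and $Q<q'$, so
$$\psi(\boldsymbol\alpha,q'-1)=\psi(\boldsymbol\alpha,Q)\gg(q')^{\,n-3-(n-1)w}.$$
Let $w\to\hat\omega$. $\square$

**Lemma 5.** *There is $C=C(n)\ge1$ with the following property. Let $Q\ge1$ and $0<\varepsilon_1,\dots,\varepsilon_n<1/C$. Take $k\in\{1,2\}$ linearly independent vectors $(c,\mathbf y)\in\mathbb Z^{n+1}$, and form the matrix with the $k$ rows*
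$$\big(Q(c+\mathbf y\cdot\boldsymbol\alpha),\ \varepsilon_1y_1,\dots,\varepsilon_ny_n\big).$$
*If its $k\times k$ minors are at most $2Q\varepsilon_1\cdots\varepsilon_n$ in absolute value, then $\psi(\boldsymbol\alpha,CQ)\ll\varepsilon_1\cdots\varepsilon_n$.*

*Proof.* The points $\big(q/Q,\,(p_1-q\alpha_1)/\varepsilon_1,\dots,(p_n-q\alpha_n)/\varepsilon_n\big)$ with integer $q,p_i$ form a lattice $\Lambda$ of determinant $(Q\varepsilon_1\cdots\varepsilon_n)^{-1}$. The rows belong to its dual lattice. So the points of $\Lambda$ orthogonal to the rows form a lattice of rank $n+1-k\ge1$. Its determinant is at most $\det\Lambda$ times the norm of the exterior product of the rows, and hence is $\ll1$. By Minkowski's theorem it contains a non-zero point of sup-norm at most $C$. For this point $q\neq0$, because $C\varepsilon_i<1$. $\square$

Fix $\lambda>1$ and let $Q$ be large. For a best approximation vector with $H_\nu=Q^h$ we shall take
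$$\varepsilon_i=\frac{Q^{-b}}{\max(1,|y_{\nu,i}|)},\qquad b=\frac{\lambda-h}n,\qquad\text{so that}\quad\varepsilon_1\cdots\varepsilon_n=Q^{-\lambda}.\tag{11}$$
If $h\le n-(n-1)\lambda$, then $b\ge\lambda-1$. So Lemma 5 with $k=1$ shows that
$$H_\nu\le Q^{\,n-(n-1)\lambda}\ \text{ and }\ L_\nu\le Q^{-\lambda}\quad\Longrightarrow\quad\psi(\boldsymbol\alpha,CQ)\ll Q^{-\lambda}.\tag{12}$$

## 6. Proof of Theorem 1

The upper bound in (8) is Lemma 4.

### 6.1. The lower bound

For $\hat\omega\le u_1$ the bound is contained in (1). Otherwise take $u_1<u<\hat\omega$ and put $\lambda=F(u)$. It suffices to show that for every large $Q$ there is a positive integer $q\ll Q$ with $\|q\alpha\|\,\|q\beta\|\ll Q^{-\lambda}$.

Write $H_j=Q^{h_j}$ and define $\nu$ by $h_\nu\le\lambda/u<h_{\nu+1}$. Then $L_\nu\le Q^{-\lambda}$. If $h_\nu\le2-\lambda$, we are done by (12). So assume that $h_\nu>2-\lambda$. As $\lambda\le F_3(u)$, this gives $h_\nu>1/u$. By (3),
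$$\xi_j\eta_j\le Q^{-e_j},\qquad e_j=\min\big((2u-1)h_j,\ (u-2)h_j+uh_{j+1}\big).$$
We have $(2u-1)h_\nu>F_3(u)\ge\lambda$ and $uh_{\nu+1}>\lambda$. Thus $e_\nu\ge\lambda$.

Let $i$ be the last corner less than $\nu$. If $h_i+h_{i+1}\le1$, then $q_\nu\le2Q$ by (4), and we take $q=q_\nu$.

Suppose that $h_i+h_{i+1}>1$. We show that $q=q_i$ is suitable. Since $h_{i+1}\le\lambda/u$ and $\lambda\le F_2(u)$,
$$(2u-1)h_i>(2u-1)(1-\lambda/u)\ge\lambda.$$
From $h_{i+1}\ge(u-1)h_i$ we get $h_{i+1}>(u-1)/u$. So by (6)
$$(u-2)h_i+uh_{i+1}=(u-2)(h_i+h_{i+1})+2h_{i+1}>u-\frac2u\ge\lambda.$$
Hence $e_i\ge\lambda$. Finally, (4) applied to the corner preceding $i$ gives $q_i\le2H_i^{u/(u-1)}$, and by (6)
$$\frac u{u-1}h_i\le\frac u{(u-1)^2}h_{i+1}\le\frac\lambda{(u-1)^2}\le1.$$
So $q_i\le2Q$, and (8) is proved.

### 6.2. The gap

Assume that $\hat\omega>u_2$ and $\hat\lambda>2+1/(\hat\omega-1)$. Take any $u\in(u_2,\hat\omega)$ with $\hat\lambda>2+1/(u-1)$. We prove that $\hat\lambda\ge u$, and (9) follows as $u\to\hat\omega$. The inequality $u>u_2$ will be used in the form
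$$1+\frac1{u-1}=\frac u{u-1}<u-1.\tag{13}$$

**Step 1: every large corner $k$ satisfies $a_kb_k=0$.** Put $\delta=\max(\xi_k,\eta_k)$. By (3), (4) and (13),
$$H_k\le\delta^{-1/(u-1)},\qquad q_k\delta\to0\quad(k\to\infty).$$
For any $\mathbf z=(c,a,b)$,
$$\mathbf z\cdot\mathbf p_k=q_k(c+a\alpha+b\beta)-a(q_k\alpha-r_k)-b(q_k\beta-s_k).\tag{14}$$
As $k$ is a corner, $\mathbf z_{k+1}\cdot\mathbf p_k\ne0$, and so $1\le q_kL_{k+1}+2H_{k+1}\delta$. Here $q_kL_{k+1}\le H_k^{2-u}\to0$. Hence $H_{k+1}\gg1/\delta$, which gives $L_k\ll\delta^u$ and $q_kL_k=o(\delta)$. Now (14) for $\mathbf z_k$ shows that $|a_k|\xi_k=|b_k|\eta_k+o(\delta)$.

Suppose that $a_kb_k\ne0$. Then $H_k=|a_kb_k|$, and both $|a_k|\xi_k$ and $|b_k|\eta_k$ are at least $\delta/2$. Let $1\le q\le1/(2\delta)$, so that
$$\Big|q\alpha-\frac{qr_k}{q_k}\Big|=\frac{q\xi_k}{q_k}\le\frac1{2q_k}.$$
If $q_k\nmid qr_k$, then $\|q\alpha\|\ge1/(2q_k)\ge\delta$. If $q_k\mid qr_k$, then $\|q\alpha\|=q\xi_k/q_k\ge\xi_k/g$, where $g=\gcd(q_k,r_k)$. Since $\mathbf z_k\cdot\mathbf p_k=0$ and $\mathbf p_k$ is primitive, $g$ divides $b_k$. So in both cases $\|q\alpha\|\ge\delta/(2H_k)$. The same holds for $\|q\beta\|$.

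Moreover, one of $\|q\alpha\|,\|q\beta\|$ is at least $\delta$. We have seen this unless $q_k$ divides both $qr_k$ and $qs_k$. In that case $q_k\mid q$, and the larger of the two numbers equals $q\delta/q_k\ge\delta$. Therefore
$$\psi\Big(\boldsymbol\alpha,\frac1{2\delta}\Big)\ge\frac{\delta^2}{2H_k}\ge\frac12\,\delta^{2+1/(u-1)}.$$
By the choice of $u$, this can happen for only finitely many $k$.

**Step 2.** Let $j<i<k$ be three successive large corners. We show that $\psi(\boldsymbol\alpha,Q)\le Q^{-u}$ for $H_i\le Q\le H_k$.

By Step 1 and symmetry we may assume that $\mathbf z_i=(c_i,\pm H_i,0)$. The vector $\mathbf p_i$ is orthogonal to $\mathbf z_j,\mathbf z_i$, and $\mathbf p_k$ is orthogonal to $\mathbf z_i,\mathbf z_k$. Since $q_i,q_k\ne0$, neither $b_j$ nor $b_k$ vanishes. So $\mathbf z_j=(c_j,0,\pm H_j)$ and $\mathbf z_k=(c_k,0,\pm H_k)$. All these vectors are primitive, and hence
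$$q_i=\operatorname{lcm}(H_j,H_i),\qquad q_k=\operatorname{lcm}(H_i,H_k),\qquad\frac{\xi_i}{q_i}=\frac{\xi_k}{q_k}=\frac{L_i}{H_i}.$$
In particular, $L_i/H_i\le\xi_k/H_k\le H_k^{-u}$ by (3).

For $H_i\le Q\le H_{i+1}$, the integer $q=H_i$ gives $\psi(\boldsymbol\alpha,Q)\le L_i\le Q^{-u}$.

For $H_{i+1}\le Q\le H_k$ we take $q=q_i$. By (4) we have $H_j\le H_i^{1/(u-1)}$. So (13) gives $q_i\le H_jH_i\le H_i^{u-1}\le H_{i+1}$ and
$$\xi_i\eta_i\le H_jL_i\cdot H_i^{1-u}\le\frac{L_i}{H_i}\le H_k^{-u}\le Q^{-u}.$$
Thus $\hat\lambda\ge u$, which completes the proof of Theorem 1. $\square$

## 7. Inductive construction

Let $1<u,\lambda<\infty$. A *family of type $(u,\lambda)$* is a sequence of rational $n\times m$ matrices $\Delta_r$ with entries in $[0,1]$, whose upper left entries tend to $0$, and such that
$$\psi(\Delta_r,Q)\ll Q^{-\lambda},\qquad\psi^*(\Delta_r,Q)\ll Q^{-u}$$
uniformly in $r$ and $Q\ge1$. The family is *$\psi$-sharp* if $\psi(\Delta_r,N_r)\ge N_r^{-\lambda-o(1)}$ for some $N_r\to\infty$. It is *$\psi^*$-sharp* if $\psi^*(\Delta_r,N_r)\ge N_r^{-u-o(1)}$ for some $N_r\to\infty$.

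Note that a $\psi$-sharp family remains one when $u$ is decreased, and a $\psi^*$-sharp family remains one when $\lambda$ is decreased.

The next lemma follows Khintchine's scheme [K] for constructing singular systems.

**Lemma 6.** *Let $(u_k,\lambda_k)\to(u,\lambda)$ in $[1,\infty]^2$. Suppose that for each $k$ there are a $\psi$-sharp family and a $\psi^*$-sharp family of type $(u_k,\lambda_k)$. Then $(u,\lambda)\in\mathcal S_{n,m}$.*

*Proof.* Let $(\chi,e_k)$ stand for $(\psi,\lambda_k)$ or $(\psi^*,u_k)$, and put $d=\max(m,n)$. For a positive integer $D$,
$$\chi(\Theta,D^dQ)\le\chi(D\Theta,Q)\le D^d\chi(\Theta,Q).\tag{15}$$
We construct rational matrices $\Theta_k$, increasing integers $R_k$ such that $R_k\Theta_k$ is integral, and nested closed balls $U_k$ centred at $\Theta_k$. Start with $\Theta_0=0$, $R_0=1$ and any $U_0$.

At step $k$ use the $\psi$-sharp family of type $(u_k,\lambda_k)$ if $k$ is even, and the $\psi^*$-sharp one if $k$ is odd. Fix a multiple $D$ of $R_{k-1}$ so large that $\Theta_k=\Theta_{k-1}+\Delta_r/D$ lies in the interior of $U_{k-1}$ for every $r$.

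The matrix $D\Theta_k-\Delta_r$ is integral. So by (15) both functions satisfy $\chi(\Theta_k,Q)\le C'Q^{-e_k}$ for $Q\ge1$, with $C'$ independent of $r$. Also, for $Q\ge R_{k-1}$ the vector $(R_{k-1},0,\dots,0)$ shows that $\chi(\Theta_k,Q)$ does not exceed the upper left entry of $\Delta_r$. Use the first bound for $Q>(C')^k$ and the second one otherwise. For large $r$ we get, for both functions,
$$\chi(\Theta_k,Q)<Q^{-e_k+1/k}\qquad(Q\ge R_{k-1}).\tag{16}$$
For the function for which the family is sharp, (15) gives, for large $r$,
$$\chi(\Theta_k,N_r)>N_r^{-e_k-1/k},\qquad N_r>R_{k-1}.\tag{17}$$

Fix such an $r$, and let $R_k>N_r$ be a common denominator of the entries of $\Theta_k$. The functions $\chi(\cdot,Q)$ are continuous. So there is a ball $U_k\subset U_{k-1}$ on which (17) holds, and on which (16) holds for all integers $Q\in[R_{k-1},R_k]$.

Any $\Theta\in\bigcap_kU_k$ is non-degenerate by (17). By (16) and (17) it has $\hat\omega=u$ and $\hat\lambda=\lambda$. $\square$

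## 8. Two families of rational vectors

In this section $m=1$, $n\ge2$, and $N$ runs over all large integers. Some coordinates are first chosen at random. By continuity they can then be made rational.

**Lemma 7.** *Let $1<u<\infty$ and $\lambda=G_n(u)$. There is a $\psi^*$-sharp family of type $(u,\lambda)$ consisting of vectors $\boldsymbol\rho$ with*
$$\rho_1=\frac1N,\qquad\rho_1\cdots\rho_n\le N^{-\lambda},\qquad\psi^*(\boldsymbol\rho,N/2)>N^{-u}(\log N)^{-n-1}.$$

*Proof.* Put $v=(\lambda-1)/(n-1)$ and $B=N^{-v}$. The equality $\lambda=G_n(u)$ means that
$$u=\max\Big(1+\frac{n-1}n\,v,\ \ v+\frac{n-2}{n-1}\Big).\tag{18}$$
Let $\rho_1=1/N$, and let $\rho_2,\dots,\rho_n$ be independent and uniform in $[0,B]$.

Both $\psi$ and $\psi^*$ vanish for $Q\ge N$. For $Q<N$ we have $\psi(\boldsymbol\rho,Q)\le N^{-\lambda}$. Apply Lemma 3 with $q=1$ to $I=\{1,\dots,n\}$ and to $I=\{2,\dots,n\}$. In view of (18) this gives $\psi^*(\boldsymbol\rho,Q)\ll Q^{-u}$.

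Put $\epsilon=N^{-u}(\log N)^{-n-1}$, and let $\mathbf y=(y_1,\mathbf y')\ne0$ satisfy $H(\mathbf y)\le N/2$. If $\mathbf y'=0$, then $\|\mathbf y\cdot\boldsymbol\rho\|\ge1/N>\epsilon$. Otherwise $R\le|\mathbf y'|_\infty<2R$ for some power of two $R\le N$. The probability that $\|\mathbf y\cdot\boldsymbol\rho\|\le\epsilon$ is then $\ll\epsilon(1+1/(RB))$. It is zero unless $|y_1|\le2nNRB+1$. So for a given $R$ the number of relevant vectors $\mathbf y$ is
$$\ll\min\big(N(\log N)^{n-1},\ R^{n-1}+NBR^n\big).$$
Taking weighted geometric means, we have
$$\min(N/R,\,R^{n-2})\le N^{\frac{n-2}{n-1}},\qquad\min(N/R,\,NBR^{n-1})\le NB^{1/n}.$$
Summing over $R$ and using (18), we find that the probability of $\psi^*(\boldsymbol\rho,N/2)\le\epsilon$ is
$$\ll\epsilon(\log N)^n\Big(N+B^{-1}N^{\frac{n-2}{n-1}}+NB^{\frac1n-1}\Big)\ll\epsilon N^u(\log N)^n\to0.\qquad\square$$

**Lemma 8.** *Let $1<\lambda\le\frac n{n-1}$ and $h=n-(n-1)\lambda$. There are a positive integer $M\le N^h$ and a rational vector $\boldsymbol\delta\in[0,1]^n$ such that*
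$$\delta_1=\frac1N,\qquad\delta_1+\dots+\delta_{n-1}+M\delta_n\in\mathbb Z,\tag{19}$$
$$\psi(\boldsymbol\delta,Q)\ll Q^{-\lambda}\quad(Q\ge1),\qquad\psi(\boldsymbol\delta,N/2)\ge N^{-\lambda-o(1)}.\tag{20}$$
*These vectors form a $\psi$-sharp family of type $(u,\lambda)$ whenever $uh\le1$.*

*Proof.* The last statement follows from the others, because by (19) the function $\psi^*$ is at most $1/N$ and vanishes for $Q\ge M$.

Let $M=f_s$, $s\ge2$, be the largest Fibonacci number not exceeding $N^h$. For $n=2$ put $\delta_2=(f_{s-1}-1/N)/M$. For $n\ge3$ take $\delta_3,\dots,\delta_n$ independent and uniform in $[0,1]$, and determine $\delta_2$ from (19).

*The upper bound.* Put $t=N^{1-\lambda}$. There is a positive integer $q\le Mt^{2-n}\le Nt$ such that $\|q\delta_n\|\le t/M$ and $\|q\delta_i\|\le t$ for $3\le i\le n-1$. For $n=2$ take $q=M$, and for $n\ge3$ use Minkowski's theorem. Then $\|q\delta_1\|\le t$, and for $n\ge3$ relation (19) gives $\|q\delta_2\|\le nt$. Hence
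$$\prod_i\|q\delta_i\|\ll t^n/M\ll N^{-\lambda}.$$
Since $q\le N^{2-\lambda}\le N^{1/\lambda}$, this settles the range $N^{1/\lambda}\le Q<N$. For smaller $Q$ we have $\psi\le1/N\le Q^{-\lambda}$, and for $Q\ge N$ we have $\psi=0$.

*The lower bound for $n=2$.* Let $1\le q\le N/2$, so that $\|q\delta_1\|=q/N$. If $M\mid q$, then $\|q\delta_2\|=q/(MN)$, and the product is at least $M/N^2\gg N^{-\lambda}$. Otherwise $\|q\delta_2\|\ge\frac12\|qf_{s-1}/M\|\gg1/q$ by (7), and the product is $\gg1/N$.

*The lower bound for $n\ge3$.* Fix $1\le q\le N/2$. Put $X_1=q/N$ and $x_i=q\delta_i\bmod1$. The point $(x_2,\dots,x_n)$ is uniformly distributed on the coset $x_2+\dots+x_{n-1}+Mx_n=-X_1$ of a subtorus. For powers of two $X_2,\dots,X_n\le1$ consider the event
$$X_i/2<\|x_i\|\le X_i\qquad(2\le i\le n).$$
Put $\Pi=X_1\cdots X_n$ and $Y=\max(X_2,\dots,X_{n-1},MX_n)$.

The probability of this event is $\ll X_2\cdots X_n(1+1/Y)$. If $Y=X_j$ with $j<n$, this holds because the coordinates other than $x_j$ are independent and uniform. If $Y=MX_n$, it holds because $x_2,\dots,x_{n-1}$ are independent and uniform, and given them, $x_n$ is uniform on $M$ equally spaced points.

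The event is empty unless $X_1\le nY$, and then $M\Pi\le nY^n$. So its probability is
$$\ll\frac Nq\big(\Pi+\Pi^{1-1/n}M^{-1/n}\big).$$
Put $\epsilon=N^{-\lambda}(\log N)^{-2n}$. Sum over all tuples with $\Pi\le2^n\epsilon$, and then over $q$. The probability of $\psi(\boldsymbol\delta,N/2)\le\epsilon$ is
$$\ll N(\log N)^{n-1}\big(\epsilon+\epsilon^{1-1/n}M^{-1/n}\big).$$
This tends to $0$, because $\lambda>1$ and $(n-1)\lambda+h=n$. $\square$

## 9. Proof of Theorem 2

For $n=2$, Lemma 8 reaches only as far as Jarník's curve. To get below it we use two linear forms whose large coefficients stand in different places.

**Lemma 9.** *Let $n=2$, $m=1$, $1<u<u_2$ and $\lambda=F(u)$. There is a $\psi$-sharp family of type $(u,\lambda)$.*

*Proof.* By (5) we have $1<\lambda\le F_3(u)<u$. Put $h=1-\lambda/u\in(0,1)$ and $\kappa=(2-\lambda-h)/2$. The inequalities $\lambda\ge F_1(u)$, $\lambda\ge F_2(u)$, $\lambda\le F_3(u)$ are respectively equivalent to
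$$1+h\le\lambda,\qquad uh\le\frac{\lambda+h}2,\qquad1-h\le\lambda(2-\lambda).\tag{21}$$
We have $\kappa<1-h$, as $h<\lambda$. Also
$$2\kappa=1-\lambda\,\frac{u-1}u\ge\frac{3u-1-u^2}{u^2}>0.$$

*The vector.* For large $s$ put $E=f_s$, $e=f_{s-1}$ and $N=E^{1/\kappa}$. At most $\kappa/h$ primes in $[N^h,2N^h]$ divide $E$, so we may choose a prime $M$ in this interval with $M\nmid E$. Since $\gcd(Me,E)=1$ and $E\le N^{1-h}$, there is an integer $K\in[N^{1-h},2N^{1-h}]$ such that
$$D=MK-1\asymp N\qquad\text{satisfies}\qquad De+M=cE,\quad c\in\mathbb Z.$$
In particular $\gcd(D,E)=1$. We have $c/D-e/E=M/(DE)=o(E^{-2})$, and so $|\gamma-c/D|\asymp E^{-2}$ by (7). Define
$$\varepsilon=\frac1{KD(\gamma-c/D)},\qquad\delta_1=\frac{E+\varepsilon}D,\qquad\delta_2=\{K\delta_1\}.$$
Then
$$|\varepsilon|\asymp N^{-\lambda},\qquad\delta_1\asymp N^{-(\lambda+h)/2},\qquad M\delta_2-\delta_1\equiv\varepsilon\pmod1.$$

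*The bound for $\psi^*$.* For $Q<M$ we have $\psi^*\le\delta_1\ll M^{-u}$ by (21). For $M\le Q<K$ we have $\psi^*\le|\varepsilon|\ll K^{-u}$. For $Q\ge K$ we have $\psi^*=0$.

*The upper bound for $\psi$.* For $Q<M$ we have $\psi\le\delta_1\ll M^{-u}\le Q^{-\lambda}$. For $M\le Q<D$, the integer $q=M$ gives
$$\psi\le M\delta_1(\delta_1+|\varepsilon|)\ll N^{-\lambda}.$$
For $Q\ge D$ we use $\|q\delta_2\|\le K\|q\delta_1\|$, with $q=D$ or with $q$ given by Dirichlet's theorem for $\delta_1$. By the last inequality in (21),
$$\psi\le K\min(|\varepsilon|,Q^{-1})^2\le K|\varepsilon|^{2-\lambda}Q^{-\lambda}\ll Q^{-\lambda}.$$

*The lower bound for $\psi$.* Let $1\le q<D$, and let $\eta,\xi\in[-\frac12,\frac12]$ be congruent modulo $1$ to $q\delta_1$ and $q\delta_2$ respectively. Then
$$D\eta=J+q\varepsilon,\qquad\xi=K\eta-B$$
with integers $J,B$, and $J\equiv qE\pmod D$. So $J\ne0$. Since $q\varepsilon=o(1)$, we have $|\eta|\asymp|J|/D$. Moreover
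$$M\xi=(J-MB)+q\varepsilon+\eta.$$

If $J\ne MB$, then $|\xi|\ge1/(3M)$. Hence $|\xi\eta|\gg N^{-1-h}\ge N^{-\lambda}$ by (21).

If $J=MB$, then $B\ne0$ and $|\eta|\asymp|B|/K$. Also $qE\equiv MB\equiv cEB\pmod D$, so $D$ divides $q-cB$. Now
$$\xi=\frac{B+Kq\varepsilon}D=K\varepsilon\Big(\frac{q-cB}D+B\gamma\Big).$$
By (7), $|\xi|\ge K|\varepsilon|\,\|B\gamma\|\gg K|\varepsilon|/|B|$. So $|\xi\eta|\gg|\varepsilon|\gg N^{-\lambda}$.

Thus $\psi(\boldsymbol\delta,D-1)\gg N^{-\lambda}$. Finally, replace $\varepsilon$ by a rational number so close to it that this bound is preserved. The upper bounds used only the order of magnitude of $\varepsilon$, and so they remain valid. $\square$

We now prove Theorem 2. The finite pairs with $u,\lambda>1$ are dense in the set defined by (8) and (9), since its only other points are $(1,1)$, $(\infty,2)$ and $(\infty,\infty)$. By Lemma 6 it suffices to find two sharp families for each such pair. A $\psi^*$-sharp family is given by Lemma 7, because $\lambda\le G_2(u)$. For a $\psi$-sharp family there are three cases.

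**Case 1: $\lambda<2$.** After increasing $u$ we may assume that $\lambda=F(u)$. If $u<u_2$, apply Lemma 9. If $u\ge u_2$, apply Lemma 8, where $h=2-\lambda=1/u$.

**Case 2: $2\le\lambda<u$.** Here (9) says that $u(\lambda-2)\le\lambda-1$. Take
$$\boldsymbol\delta=\Big(\frac1N,\frac1{MN}\Big),\qquad M=\lfloor N^{\lambda-2}\rfloor.$$
Then $\psi=1/(MN^2)\asymp N^{-\lambda}$ for $Q<N$, and $\psi=0$ for $Q\ge N$. The function $\psi^*$ vanishes for $Q\ge M$, and it never exceeds $1/(MN)\ll N^{1-\lambda}\le M^{-u}$.

**Case 3: $\lambda\ge u$.** Take
$$\boldsymbol\delta=\Big(\frac1{\lceil N^\lambda\rceil},\frac{f_{s-1}}{f_s}\Big),\qquad N=f_s.$$
Both functions are at most $N^{-\lambda}$ and vanish for $Q\ge N$. For $1\le q\le N/2$ we have $\|q\delta_1\|\gg qN^{-\lambda}$ and, by (7), $\|q\delta_2\|\gg1/q$. So $\psi(\boldsymbol\delta,N/2)\gg N^{-\lambda}$.

This completes the proof of Theorem 2. $\square$

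## 10. Proof of Theorem 3

The vectors of Lemmas 7 and 8 have the same first entry $1/N$. So they can serve as the first row and the first column of one matrix.

**Lemma 10.** *Let $m,n\ge2$, $1<u<\infty$ and*
$$\frac{nu+m-1}{(n-1)u+m}\le\lambda\le\frac n{n-1}.$$
*Then there is a $\psi$-sharp family of type $(u,\lambda)$.*

*Proof.* Put $h=n-(n-1)\lambda$. The left inequality means that $uh\le m\lambda-m+1$. Let the first column of $\Delta$ be the vector $\boldsymbol\delta$ of Lemma 8. Let the first row be the vector $\boldsymbol\rho$ of Lemma 7, taken in dimension $m$ and with $\lambda$ in place of $u$. Since $1<\lambda\le2$,
$$\rho_1\cdots\rho_m\le N^{-(m\lambda-m+1)}\le M^{-u},\qquad\psi^*(\boldsymbol\rho,N/2)>\epsilon_0=N^{-\lambda}(\log N)^{-m-1}.$$
Let all other entries of $\Delta$ be independent and uniform in $[0,1]$.

We have $\psi(\Delta,Q)\le\psi(\boldsymbol\delta,Q)\ll Q^{-\lambda}$. The function $\psi^*(\Delta,Q)$ is at most $\rho_1\cdots\rho_m\le M^{-u}$, and by (19) it vanishes for $Q\ge M$. So $\psi^*(\Delta,Q)\le Q^{-u}$.

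Put $N'=4^{-m-1}N$. The vectors $\mathbf x$ with $H(\mathbf x)\le N'$ are covered by $O((\log N)^m)$ boxes $|x_j|\le X_j$, where the $X_j\ge1$ are powers of two with product at most $2^mN'$. The difference of two vectors in one box has $H\le N/2$. So within a box the numbers $\boldsymbol\rho\cdot\mathbf x$, among which is $0$, are $\epsilon_0$-separated modulo $1$. Hence
$$\sum_{\mathbf x\ne0,\ H(\mathbf x)\le N'}\frac1{\|\boldsymbol\rho\cdot\mathbf x\|}\ll\epsilon_0^{-1}(\log N)^{m+1}=N^\lambda(\log N)^{2m+2}.\tag{22}$$

Let $\mathbf x\ne0$ and $H(\mathbf x)\le N'$. If $x_2=\dots=x_m=0$, then $\prod_i\|(\Delta\mathbf x)_i\|\ge N^{-\lambda-o(1)}$ by (20). Otherwise $(\Delta\mathbf x)_2,\dots,(\Delta\mathbf x)_n$ are independent and uniform modulo $1$, while $(\Delta\mathbf x)_1=\boldsymbol\rho\cdot\mathbf x$. For $\epsilon=N^{-\lambda}(\log N)^{-2m-n-1}$, the probability that the product is at most $\epsilon$ is therefore
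$$\ll\frac{\epsilon(\log N)^{n-2}}{\|\boldsymbol\rho\cdot\mathbf x\|}.$$
By (22) the sum of these probabilities tends to $0$. So there is a rational choice of the remaining entries with $\psi(\Delta,N')\ge N^{-\lambda-o(1)}$. $\square$

For larger $\lambda$ we use an intermediate value argument, an idea taken from Agin and Weiss [AW].

**Lemma 11.** *Let $n\ge2$, $m+n\ge4$ and $\frac n{n-1}<\lambda<\infty$. For every finite $u>1$ there is a $\psi$-sharp family of type $(u,\lambda)$.*

*Proof.* Take the matrix $\Delta$ built for the exponent $\frac n{n-1}$, in Lemma 10 if $m\ge2$ and in Lemma 8 if $m=1$. Here $h=0$ and $M=1$, so the entries of the first column have an integer sum.

For $\tau\in[0,1]$ define $\Delta(\tau)$ as follows. If $m\ge2$, multiply the second entry of the first row by $\tau$. If $m=1$, then $n\ge3$, and we replace $\delta_2,\delta_3$ by $\tau\delta_2$ and $\{\delta_3+(1-\tau)\delta_2\}$. In both cases the upper left entry stays equal to $1/N$, and the first column keeps an integer sum. So $\psi^*(\Delta(\tau),\cdot)=0$, while $\psi(\Delta(\tau),Q)$ is at most $1/N$ and vanishes for $Q\ge N$.

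The function
$$g(\tau)=\max_{Q\in\{1,\dots,N\}}Q^\lambda\,\psi(\Delta(\tau),Q)$$
is continuous. We have $g(0)=0$, because $\Delta(0)$ has a zero entry. For large $N$ we have $g(1)>2$, because $\lambda>\frac n{n-1}$. Choose a rational $\tau$ with $1<g(\tau)<2$.

Then $\psi(\Delta(\tau),Q)\ll Q^{-\lambda}$ for all $Q\ge1$, and $\psi(\Delta(\tau),Q_N)>Q_N^{-\lambda}$ for some $Q_N$. As $\psi\le1/N$, we have $Q_N>N^{1/\lambda}\to\infty$. $\square$

Now let $m,n\ge2$, and let a finite pair $(u,\lambda)$ with $u,\lambda>1$ satisfy (1). Lemmas 10 and 11 give a $\psi$-sharp family of type $(u,\lambda)$. The same lemmas for transposed matrices give a $\psi^*$-sharp one. Such pairs are dense in the set defined by (1). By Lemma 6 this set is contained in $\mathcal S_{n,m}$. The opposite inclusion is German's theorem (1), and Theorem 3 follows. $\square$

## 11. Proof of Theorem 4

Let a finite pair $(u,\lambda)$ with $u>1$ satisfy (10). Lemma 7 gives a $\psi^*$-sharp family of type $(u,\lambda)$. If $\lambda\le\frac n{n-1}$, then Lemma 8 gives a $\psi$-sharp one, since the left inequality in (10) means that $uh\le1$. If $\lambda>\frac n{n-1}$, we use Lemma 11. By Lemma 6 the whole set (10) lies in $\mathcal S_{n,1}$.

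Conversely, the right inequality in (10) is Lemma 4. For the left one we use two consecutive best approximation vectors, in the spirit of the sup-norm argument of [G2].

Let $n+2<u<\hat\omega$ and $\lambda=\frac{n-1/u}{n-1}$. For large $Q$ define $\nu$ by $H_\nu\le Q^{\lambda/u}<H_{\nu+1}$, and write $H_\nu=Q^h$. Then $L_\nu\le Q^{-\lambda}$. If $h\le1/u=n-(n-1)\lambda$, then $\psi(\boldsymbol\alpha,CQ)\ll Q^{-\lambda}$ by (12).

Suppose that $1/u<h\le\lambda/u$. Apply Lemma 5 to $\mathbf z_{\nu-1},\mathbf z_\nu$ with the parameters (11). In the row of $\mathbf z_\nu$, the first entry is at most $Q^{1-\lambda}$ in absolute value, and the others are at most $Q^{-b}$. In the row of $\mathbf z_{\nu-1}$, the corresponding bounds are $Q^{1-uh}$ and $Q^{h-b}$. So all $2\times2$ minors are at most $2Q^{1-\lambda}$, provided that
$$uh+b\ge\lambda,\qquad2b-h\ge\lambda-1,\qquad h\le b.$$

At $h=1/u$ we have $b=\lambda-1$. The first inequality is then an equality, and its left side increases with $h$.

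It suffices to check the second inequality at $h=\lambda/u$, where it reads
$$\lambda\cdot\frac{(n-2)u+n+2}{nu}\le1.$$
This holds because $u>n+2$ and $\lambda<\frac n{n-1}$.

The third inequality follows from the second one, since $b\le\lambda-1$.

So $\psi(\boldsymbol\alpha,CQ)\ll Q^{-\lambda}$ for all large $Q$. Letting $u\to\hat\omega$ completes the proof. $\square$

## References

[AW] A. Agin, B. Weiss, *The Dirichlet spectrum*, arXiv:2412.05858.

[B] Y. Bugeaud, *Multiplicative Diophantine approximation*, in: Dynamical systems and Diophantine approximation, Sémin. Congr. 19, Soc. Math. France, 2009, 105–125.

[G1] O. N. German, *Transference inequalities for multiplicative Diophantine exponents*, Proc. Steklov Inst. Math. 275 (2011), 216–228.

[G2] O. N. German, *On Diophantine exponents and Khintchine's transference principle*, Moscow J. Comb. Number Theory 2:2 (2012), 22–51.

[G3] O. N. German, *Geometry of Diophantine exponents*, Russian Math. Surveys 78:2 (2023), 273–347.

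[G4] O. N. German, *On triviality of uniform Diophantine exponents of lattices*, arXiv:2303.16808.

[J1] V. Jarník, *Zum Khintchineschen "Übertragungssatz"*, Trav. Inst. Math. Tbilissi 3 (1938), 193–212.

[J2] V. Jarník, *Contribution à la théorie des approximations diophantiennes linéaires et homogènes*, Czechoslovak Math. J. 4 (1954), 330–353.

[K] A. Khintchine, *Über eine Klasse linearer diophantischer Approximationen*, Rend. Circ. Mat. Palermo 50 (1926), 170–195.

[M1] A. Marnat, *There is no analogue to Jarník's relation for twisted Diophantine approximation*, arXiv:1409.6665.

[M2] A. Marnat, *About Jarník's-type relation in higher dimension*, Ann. Inst. Fourier 68:1 (2018), 131–150.

[MM] A. Marnat, N. Moshchevitin, *On geometry of simultaneous approximation to three real numbers*, arXiv preprint (2022).

[Mo] N. Moshchevitin, *A note on uniform version of Littlewood inequality and Fibonacci numbers*, arXiv:2605.26188.

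[S] J. Schleischitz, *Disproof of the uniform Littlewood conjecture*, arXiv:2603.12611.

[SS] W. M. Schmidt, L. Summerer, *The generalization of Jarník's identity*, Acta Arith. 175 (2016), 119–136.

[SW] W. M. Schmidt, Y. Wang, *A note on a transference theorem of linear forms*, Sci. Sinica 22 (1979), 276–280.
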